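\documentclass[a4paper,pre,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Tc}{T_\text{c}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{Inverse condensation of adsorbed molecules without conformational entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adsorbed molecules that either lie or stand can condense when the substrate is heated. This has been explained by a larger internal entropy of standing molecules, based on an approximate treatment of a lattice model in which both conformations cover one site. Here we first solve that model exactly. The solution corrects the predicted binodal and shows that, at coverage $\phi$, the entropy difference must exceed $\ln(1/\phi)$. We then prove that no such surplus is needed once lying molecules cover two or more sites. For arbitrary connected footprints we establish a first-order transition at low temperatures and locate its binodal up to exponentially small shifts. At high enough coverage and for a small energy cost of condensation, the layer condenses upon heating for every entropy difference, including zero and negative values. The proof requires no knowledge of the phase behavior of the lying molecules. For dimers bound to fixed pairs of sites, we show that the effect persists at temperatures comparable to the Ising critical temperature.
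\end{abstract}

\maketitle

\section{Introduction}

Heating usually dissolves molecular aggregates. Organic monolayers provide notable exceptions, in which order is lost upon cooling~\cite{scholl,aeschlimann}. For dimolybdenum tetraacetate on Cu(111), domains of standing molecules partly dissolve at low temperature into mobile lying molecules~\cite{aeschlimann}. Such a transition requires that condensation increase the entropy, and the question is where this entropy comes from.

Here we show that it can be supplied entirely by the area that a molecule releases when it stands up. The mechanism follows from a simple balance. Let $\sigma(\phi)$ be the configurational entropy per site of a gas of lying molecules with $\phi$ molecules per site. Moving one molecule into a compact domain of standing molecules deprives the gas of one molecule and of one site. Its entropy changes by
\begin{equation}
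 g(\phi)=-\sigma(\phi)-(1-\phi)\sigma'(\phi).
 \label{eq:g}
\end{equation}
If the move costs an energy $\delta>0$ and raises the internal entropy by $s$, we expect domains to appear above the temperature
\begin{equation}
 T_0=\frac{\delta}{s+g(\phi)}.
 \label{eq:T0}
\end{equation}
For lying molecules that cover one site, $g=\ln\phi$ is negative and $s>0$ is indispensable. For any larger footprint, $g$ diverges to $+\infty$ at close packing. This balance ignores fluctuations and does not by itself establish a phase transition. Our main task is to prove it.

The closest earlier work is that of Picard and Speck~\cite{picard}. Following the spin model of Schupper and Shnerb~\cite{schupper}, they attribute the inverse transition to internal entropy. They treat a lattice gas with equal footprints through mean-field theory, simulations, and an approximate use of the Ising solution. Reentrance has also been obtained for interconverting molecules in solution within mean-field theory~\cite{bartolucci}. Prestipino found a geometric route to inverse melting at constant pressure, based on the cost of vacancies, from numerics and series expansions~\cite{prestipino}. Unequal footprints of lying and standing molecules have been studied through density functionals and simulations~\cite{oettel,mortazavifar}, and recently with regard to kinetics~\cite{werkovits}. We are not aware of a derivation of inverse condensation from the footprint alone.

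The difficulty is that the relevant gas is dense and may have transitions of its own, as long rods do~\cite{disertori}. Pirogov--Sinai theory~\cite{pirogov,zahradnik}, including its extension to fluctuating reference phases~\cite{bricmont}, relies on convergent expansions that are then unavailable. We follow Zahradn\'ik's version of this theory but replace the expansion with an entropy inequality that holds at every density.

\section{Model and methods}

\subsection{Lattice gas model}
\label{sec:model}

We consider a square box $\Lambda$ of the square lattice. A standing molecule (conformation 2) covers one site and binds to each standing nearest neighbor with energy $-\eps_\text{b}$. A lying molecule (conformation 1) covers a translate of one of $q$ prescribed shapes, for example its different orientations. Each shape is a connected set of $k$ sites. No site is covered twice, and there are no other interactions. The model of Ref.~\cite{picard} is the case $k=q=1$.

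Molecules interconvert freely, so that only the coverage $\phi=(N_1+N_2)/|\Lambda|$ is conserved. A molecule with fixed position and orientation has free energy $f_1$ or $f_2$, and $h(T)\equiv f_2-f_1$. We set $k_\text{B}=4\eps_\text{b}=1$. With chemical potential $\mu$ we define
\begin{gather}
 J\equiv\frac{1}{8T},\qquad D\equiv\frac{h-1/2}{T},\\
 \lam\equiv\ln z\equiv\frac{\mu-f_1}{T},\qquad \nu\equiv\lam-D.
\end{gather}
For a set $S$ of sites, let $\partial S$ be the set of bonds with exactly one end in $S$. Then $S$ contains $2|S|-|\partial S|/2$ bonds. Summing over the set of standing molecules gives the grand partition function
\begin{equation}
 \Xi=\sum_{S\subset\Lambda}e^{\nu|S|-J|\partial S|}Z_1(\Lambda\setminus S),
 \label{eq:Xi}
\end{equation}
where $Z_1(V)$ sums $z^{N_1}$ over all arrangements of lying molecules within $V$.

We use the following standard facts for finite-range lattice systems~\cite{ruelle}. Treating $\lam$ and $\nu$ as independent, the reduced pressure $p(\lam,\nu)=\lim|\Lambda|^{-1}\ln\Xi$ is convex and independent of boundary conditions. The limiting densities of the two conformations lie between its one-sided derivatives, also at fixed coverage. A kink of $\Pi(\lam)\equiv p(\lam,\lam-D)$ with slopes $\phi^-<\phi^+$ is a first-order transition, and the two phases coexist for $\phi^-<\phi<\phi^+$.

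The lying molecules alone have the pressure $P(\lam)=\lim|\Lambda|^{-1}\ln Z_1(\Lambda)$, whose right derivative is their density $\rho(\lam)\leqslant1/k$. To see that $P$ is strictly convex, divide $\Lambda$ into blocks much larger than a molecule and condition on all molecules that straddle blocks. The blocks are then independent and each can still hold a molecule. The variance of $N_1$ per site is therefore bounded away from zero on bounded intervals of $\lam$.

Consequently, each $\phi$ between zero and the close-packing density $\phi_\text{max}\equiv\rho(\infty)$ has a unique conjugate $\lam(\phi)$, which diverges as $\phi\to\phi_\text{max}$. Since $\sigma=P-\lam\phi$ and $\sigma'=-\lam$, Eq.~\eqref{eq:g} becomes
\begin{equation}
 g(\phi)=G(\lam(\phi)),\qquad G(\lam)\equiv\lam-P(\lam).
\end{equation}
For $k\geqslant2$ the slope of $G$ lies between $1/2$ and $1$. Hence $g\to\infty$ at close packing, and
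\begin{equation}
 G(\lam_0)=D
 \label{eq:lam0}
\end{equation}
has exactly one solution $\lam_0$ for every $D$.

\subsection{Mapping onto the Ising model}
\label{sec:ising}

In two cases the lying molecules can be summed out. This is a classical device~\cite{wheeler}, also used for depletion in lattice mixtures~\cite{frenkel}. We need three results for the ferromagnetic Ising model. First, there is no transition in a nonzero field~\cite{lee}. Second, with weight $e^{-J}$ per broken bond, the spontaneous magnetization is~\cite{yang}
\begin{equation}
 m=(1-\sinh^{-4}J)^{1/8}
\end{equation}
below $\Tc=[8\ln(1+\sqrt2)]^{-1}\simeq0.142$ and zero above. Third, it does not decrease when couplings are increased~\cite{griffiths}.

For $k=q=1$ we have $Z_1(V)=(1+z)^{|V|}$. Equation~\eqref{eq:Xi} is then an Ising model with field proportional to $\nu-\ln(1+z)$. Given $S$, every other site holds a lying molecule with probability $\xi=z/(1+z)$. Setting the field to zero, we find coexistence if and only if $T<\Tc$ and $h<1/2$, with the exact binodal
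\begin{equation}
 \phi^\pm=\xi+(1-\xi)\frac{1\pm m}{2},\qquad \xi=e^{D}.
 \label{eq:exact}
\end{equation}

The second case is a variant with $k=2$. The substrate is divided into the fixed pairs of sites $\{(2i,j),(2i+1,j)\}$, and a lying molecule must cover one such pair. If $n$ pairs hold exactly one standing molecule, then $(|\Lambda|-|S|-n)/2$ pairs hold none. With $P=\frac12\ln(1+z)$ we obtain
\begin{equation}
 \Xi=e^{P|\Lambda|}\sum_Se^{(\nu-P)|S|-J|\partial S|-Pn}.
\end{equation}
This is a ferromagnet in a uniform field with stronger couplings inside the pairs. The field vanishes for
\begin{equation}
 \frac{\xi^2}{1-\xi}=e^{2D},
 \label{eq:pair}
\end{equation}
where $\xi=z/(1+z)$ is now the probability that an available pair is covered.

If standing molecules have density $\phi_2$, the fraction of available pairs lies between $1-2\phi_2$ and $1$. Every state thus obeys $\xi/2\leqslant\phi\leqslant\xi/2+\phi_2$. For $T<\Tc$ the two phases have $\phi_2\leqslant(1-m)/2$ and $\phi_2\geqslant(1+m)/2$, respectively, and so
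\begin{equation}
 \xi\leqslant2\phi^-\leqslant\xi+1-m,\qquad \phi^+>\tfrac12.
 \label{eq:pairbound}
\end{equation}

\subsection{Contour representation}
\label{sec:contours}

We return to lying molecules of arbitrary shape and position with $k\geqslant2$. We define
\begin{equation}
 \kappa\equiv1+\ln(1+qkz),\qquad C\equiv(k+1)\kappa,
\end{equation}
and assume that
\begin{equation}
 J\geqslant5C\quad\text{at }\lam=\lam_0+1.
 \label{eq:cond}
\end{equation}
The inequality then holds for all smaller $\lam$ and implies $J\geqslant15$. In this and the next two subsections we prove that \emph{there is a first-order transition with}
\begin{equation}
 \rho(\lam_0-r)-r\leqslant\phi^-\leqslant\rho(\lam_0+r)+r
 \label{eq:binodal}
\end{equation}
\emph{and $\phi^+\geqslant1-\eta$, where $r\equiv200e^{-J}$ and $\eta<4000e^{-2J}$. For $\phi<\phi^-$ the density of standing molecules is at most $\eta$. In the two-phase region it is at least $\phi-\rho(\lam_0+r)-r$.}

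We draw the same diagonal in every plaquette, which yields a triangular lattice. The word ``bond'' will still refer to the square lattice. The walls between standing and other sites now form disjoint simple loops on the dual honeycomb lattice. A loop $\gamma$ encloses a set $V_\gamma$ of sites, which we call a domain. It crosses $|\gamma|=|\partial V_\gamma|\geqslant4$ bonds, and $|V_\gamma|\leqslant|\gamma|^2$. Its support consists of the corners of the triangles that it visits. The support is connected by bonds and has at most $4|\gamma|$ sites.

The crossed bonds form a closed walk without backtracking on the dual square lattice. Among loops of length $\ell$, at most $8\cdot3^{\ell-1}$ therefore have a given site in their support, and at most $\ell3^\ell$ enclose it. We set
\begin{equation}
 \eta\equiv\sum_{\ell\geqslant4}4\ell\,3^{\ell+1}e^{-J\ell/2}<4000e^{-2J}.
\end{equation}
This bounds the sum of $e^{-J|\gamma|/2}$ over either class of loops. For the first class it does so even if each term is multiplied by the size of the support.

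The rim of a domain $V$ consists of its sites with a triangular neighbor outside $V$. Let $Z^+(V)$ and $Z^-(V)$ be the partition functions in which all rim sites are standing and non-standing, respectively, counting only walls inside $V$. The allowed loops are precisely those with support in $V$. Lying molecules are connected and cannot straddle a wall. Summing over the set $\Gamma$ of outermost loops gives
\begin{equation}
 Z^\pm(V)=\sum_\Gamma R^\pm(U)\prod_{\gamma\in\Gamma}e^{-J|\gamma|}Z^\mp(V_\gamma),
 \label{eq:outer}
\end{equation}
with $U=V\setminus\bigcup_\Gamma V_\gamma$, $R^+(U)=e^{\nu|U|}$, and $R^-(U)=Z_1(U)$. We introduce the weights
\begin{equation}
 w^\pm(\gamma)\equiv e^{-J|\gamma|}\frac{Z^\mp(V_\gamma)}{Z^\pm(V_\gamma)}
\end{equation}
and iterate Eq.~\eqref{eq:outer}. Then $Z^+(V)$ is $e^{\nu|V|}$ times the partition function of disjoint loops with weights $w^+$. Likewise, $Z^-(V)$ is the partition function of a hard-core mixture of loops with weights $w^-$ and lying molecules with weight $z$. In this mixture no loop may cut through a molecule.

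Following Zahradn\'ik~\cite{zahradnik}, we truncate the weights to $\min\{w^\pm(\gamma),e^{-J|\gamma|/2}\}$. We denote the resulting partition functions by $Y^\pm(V)$. They are defined for every finite set $V$ by admitting all objects (loops or molecules) supported in $V$, where the support of a molecule is its footprint. For domains, $Y^\pm\leqslant Z^\pm$.

\subsection{Surface bound}

We next show that there are pressures $p^\pm$ such that
\begin{equation}
 \bigl|\ln Y^\pm(V)-p^\pm|V|\bigr|\leqslant C|\partial V|
 \label{eq:surface}
\end{equation}
for \emph{every} finite set $V$. This step normally requires a cluster expansion. We use the chain-rule argument behind Shearer's entropy inequality~\cite{chung,madiman} instead. We treat $Y=Y^-$. The proof for $Y^+$ is the same once the factor $e^{\nu|V|}$ is removed.

Incompatible objects have overlapping supports, and we need two further observations.

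(i) Forbidding all objects whose support contains a given site lowers the logarithm of any such partition function by at most $\kappa$. Indeed, at most one of $qk$ possible molecules covers the site, and the loops contribute at most a factor $e^\eta$.

(ii) The mean total size of those supports that contain a given site is at most $k+\eta\leqslant k+1$. Indeed, a loop is present with probability at most its weight.

We assign to each object a root in its support, consistently under translations. In the ensemble $Y(\Lambda)$, let $X_i$ be the set of objects rooted at site $i$ and $W_i$ the product of their weights. We order the sites and define
\begin{equation}
 u_i\equiv H(X_i|X_j,\,j<i)+\mean{\ln W_i},
\end{equation}
where $H$ is the Shannon entropy. The chain rule gives $\sum_iu_i=\ln Y(\Lambda)$. Conditioning reduces entropy, and so for any $A\subset\Lambda$
\begin{equation}
 H(X_A|X_{\Lambda\setminus A})\leqslant\sum_{i\in A}\bigl(u_i-\mean{\ln W_i}\bigr)\leqslant H(X_A).
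 \label{eq:chain}
\end{equation}

By the Gibbs variational principle and the right inequality, $\sum_Au_i$ is at most the logarithm of the partition function of all objects rooted in $A$. Supports are connected, so an object that protrudes from $A$ contains one of at most $|\partial A|$ outer neighbors of $A$. Using (i), we get $\sum_Au_i\leqslant\ln Y(A)+\kappa|\partial A|$.

By the left inequality, $\sum_Au_i$ is at least the mean logarithm of the partition function of objects rooted in $A$, conditioned on all others. This partition function is at least $Y(A\setminus B)$, where $B$ is the part of $A$ covered by supports rooted outside. Each intruding support contains one of at most $|\partial A|$ boundary sites of $A$, and (ii) gives $\mean{|B|}\leqslant(k+1)|\partial A|$. Using (i) again, we arrive at
\begin{equation}
 \Bigl|\ln Y(A)-\sum_{i\in A}u_i\Bigr|\leqslant C|\partial A|.
\end{equation}

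In particular, the $u_i$ are uniformly bounded. We average this inequality over all translates $A$ of $V$ within $\Lambda$. Each site away from the edge of $\Lambda$ is counted $|V|$ times, so that
\begin{equation}
 \Bigl|\ln Y(V)-|V|\frac{\ln Y(\Lambda)}{|\Lambda|}\Bigr|\leqslant C|\partial V|+o(1)
\end{equation}
as $\Lambda$ grows. Choosing large squares for $V$ shows that $|\Lambda|^{-1}\ln Y(\Lambda)$ converges, and Eq.~\eqref{eq:surface} follows.

The convergence is locally uniform in $(\lam,\nu)$, hence $p^\pm$ are continuous. Omitting all loops, or else all constraints on loops, yields
\begin{equation}
 \nu\leqslant p^+\leqslant\nu+\eta,\qquad P\leqslant p^-\leqslant P+\eta.
 \label{eq:ppm}
\end{equation}

\subsection{Phase coexistence}

We fix any $\nu$ and any $\lam\leqslant\lam_0+1$. Let $a$ be the sign with the larger truncated pressure (either sign in case of equality), $b$ the other sign, and $\Delta\equiv p^a-p^b$. We claim that for every domain
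\begin{equation}
 Z^a(V)=Y^a(V),\qquad Z^b(V)\leqslant e^{p^a|V|+C|\partial V|}.
 \label{eq:claim}
\end{equation}
We use induction on $|V|$. A loop supported in $V$ encloses a smaller domain, to which Eqs.~\eqref{eq:surface} and \eqref{eq:claim} apply. Therefore
\begin{align}
 w^a(\gamma)&\leqslant e^{-(J-2C)|\gamma|},\\
 w^b(\gamma)&\leqslant e^{-(J-2C)|\gamma|+\Delta|V_\gamma|}.
\end{align}
Since $J\geqslant4C+2$, no weight $w^a$ is truncated, which proves the first claim.

For $\Delta=0$ the same holds for $w^b$ and we are done. Otherwise we call a loop small if $|V_\gamma|\leqslant\Delta^{-2}$ and large if not. Small loops obey $\Delta|V_\gamma|\leqslant|\gamma|$, so they are not truncated, and they enclose only small loops. Large loops obey $|\gamma|>1/\Delta$.

In Eq.~\eqref{eq:outer} we now fix the set $\Gamma$ of \emph{large} outermost loops and let $U$ be its exterior in $V$. The sum over the remaining loops is at most $Y^b(U)$. With Eq.~\eqref{eq:surface} and $|\partial U|\leqslant|\partial V|+\sum_\Gamma|\gamma|$ we obtain
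\begin{equation}
 Z^b(V)\leqslant e^{p^a|V|+C|\partial V|}\sum_\Gamma e^{-\Delta|U|}\prod_{\gamma\in\Gamma}e^{-J|\gamma|/2}.
\end{equation}
Each term of the sum is a partition of $V$ into single sites with weight $e^{-\Delta}$ and large domains with weight $e^{-J|\gamma|/2}$. The pieces that can contain a given site have total weight at most
\begin{multline}
 e^{-\Delta}+e^{-1/\Delta}\sum_{\ell\geqslant4}\ell3^\ell e^{-(J/2-1)\ell}\\
 \leqslant\frac{1}{1+\Delta}+\frac{1}{1+1/\Delta}=1.
\end{multline}
Removing one piece at a time shows that the sum over partitions is at most one. This completes the induction.

It follows that $p=\max\{p^+,p^-\}$. Moreover, under boundary condition $a$, a site of the opposite type must be enclosed by an outermost loop. A given loop occurs as such with probability at most $w^a(\gamma)$, so the density of these sites is at most $\eta$.

We now put $\nu=\lam-D$. By Eq.~\eqref{eq:ppm}, the continuous function $p^+-p^-$ differs from $G(\lam)-D$ by at most $\eta$. It therefore changes sign at some $\lam_\text{c}$ with $|\lam_\text{c}-\lam_0|\leqslant2\eta$. At any zero both boundary conditions are dominant, and they give coverages at most $\frac12+\eta$ and at least $1-\eta$. Thus $\Pi$ has a kink at $\lam_\text{c}$ with $\phi^+\geqslant1-\eta$. Convexity of $\Pi$ excludes a second zero.

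For $\lam<\lam_\text{c}$ we have $p^->p^+$, which persists when $\nu$ is slightly increased. By convexity the right derivative $\partial p/\partial\nu$, and with it the density of standing molecules, is at most $\eta$.

It remains to locate $\phi^-$. Let $t=\sqrt\eta$. For $\lam\leqslant\lam_\text{c}$ we have $P\leqslant\Pi\leqslant P+\eta$, and thus
\begin{equation}
 \phi^-\geqslant\frac{\Pi(\lam_\text{c})-\Pi(\lam_\text{c}-t)}{t}\geqslant\rho(\lam_\text{c}-t)-t.
\end{equation}
For the upper bound we hold $\nu_\text{c}=\lam_\text{c}-D$ fixed. Equation~\eqref{eq:ppm} gives $\nu_\text{c}\leqslant P(\lam_\text{c})+\eta$, and hence $p(\lam_\text{c}+t,\nu_\text{c})\leqslant P(\lam_\text{c}+t)+2\eta$. In any state at coexistence, the density of lying molecules is then at most
\begin{equation}
 \frac{p(\lam_\text{c}+t,\nu_\text{c})-p(\lam_\text{c},\nu_\text{c})}{t}\leqslant\rho(\lam_\text{c}+t)+2t.
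\end{equation}
In the dilute phase, standing molecules add at most $\eta$. Since $3t\leqslant r$, this proves Eq.~\eqref{eq:binodal} and the remaining statements of Sec.~\ref{sec:contours}.

\section{Discussion}

\subsection{Equal footprints}

We write $h=\eps-Ts$ with constant differences $\eps$ of binding energy and $s$ of internal entropy. Then $D=\delta/T-s$, where $\delta\equiv\eps-\frac12$ is the energy cost of moving a molecule into a compact domain. By inverse condensation we mean that heating at fixed $\phi$ takes the layer from the gas side into the two-phase region.

Picard and Speck obtained the form of Eq.~\eqref{eq:exact}, but with $\xi=1/(1+e^{-D})$ in place of $e^D$~\cite{picard}. They equate chemical potentials while holding fixed the number of sites open to lying molecules. This omits the work $TP$ needed to take one site from the gas. As a check, their own mean-field critical coverage $\frac12(1+e^{4h-2})$ equals $\frac12(1+\xi)$ with $\xi=e^D$ at the mean-field critical temperature $T=\frac14$.

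At $\phi=\frac12$, the layer crosses the binodal when
\begin{equation}
 D=-\ln(1+1/m).
 \label{eq:half}
\end{equation}
For $m\simeq1$ this gives $T_0\simeq\delta/(s-\ln2)$ rather than $\delta/s$. With the parameters $\eps=0.75$ and $s=6$ of Ref.~\cite{picard}, the dissolution temperature is $0.047$ rather than $0.042$.

The exact binodal also fixes how much entropy is needed. For $\delta\leqslant0$, $\phi^-$ increases with $T$ and there is no inverse condensation. For $\delta>0$ we have $\phi^-\geqslant\xi>e^{-s}$, so that
\begin{equation}
 s>\ln(1/\phi)
 \label{eq:smin}
\end{equation}
is necessary. Conversely, suppose Eq.~\eqref{eq:smin} holds with $\phi<1$, and choose $T$ so low that $e^{-s}+\frac12(1-m)<\phi<\frac12(1+m)$. For small $\delta>0$ the layer is in the two-phase region at this temperature. It is a gas below $\delta/(s+\ln\phi)$, where $e^D>\phi$. The threshold \eqref{eq:smin} is therefore sharp.

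\subsection{Larger footprints}

We now arrive at our main result. \emph{Fix any shapes with $k\geqslant2$, any real $s$, a coverage $\phi<\phi_\text{max}$ with $s+g(\phi)>0$, and a tolerance $0<\zeta<1$. Define $T_0$ by Eq.~\eqref{eq:T0}. There is a $T_*>0$ such that, for all sufficiently small $\delta>0$,}
\begin{align}
 \phi&<\phi^-&&\text{for }T\leqslant(1-\zeta)T_0,\label{eq:cold}\\
 \phi^-<\phi&<\phi^+&&\text{for }(1+\zeta)T_0\leqslant T\leqslant T_*.\label{eq:warm}
\end{align}
\emph{The density of standing molecules is below $4000e^{-1/(4T)}$ in the first range. In the second it exceeds a positive constant independent of $T$ and $\delta$.} Since $g\to\infty$ at close packing, every value of $s$ admits an interval of such coverages.

We first verify Eq.~\eqref{eq:cond}. For $\lam\geqslant0$ we have $P(\lam)\leqslant\ln(1+q)+\lam/2$, and so $\lam_0\leqslant2\max\{0,D+\ln(1+q)\}$. For $\delta\geqslant0$, the right-hand side of Eq.~\eqref{eq:cond} is thus at most $10(k+1)\delta/T$ plus a constant that depends only on $k$, $q$, and $s$. If
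\begin{equation}
 0\leqslant\delta\leqslant\frac{1}{160(k+1)},
 \label{eq:delta}
\end{equation}
the first term is at most $J/2$. The condition then holds at all temperatures below a bound that does not depend on $\delta$.

For $T\leqslant(1-\zeta)T_0$ we have $D\geqslant g+\zeta(s+g)/(1-\zeta)$. By Eq.~\eqref{eq:lam0}, $\lam_0$ exceeds $\lam(\phi)$ by a fixed positive amount. Because $P$ is strictly convex, $\rho(\lam_0-r)-r>\phi$ once $r$ is small enough. This is the case throughout the range if $\delta$, and hence $T_0$, is small. Equation~\eqref{eq:binodal} then yields Eq.~\eqref{eq:cold}.

For $T\geqslant(1+\zeta)T_0$ we have $D\leqslant g-\zeta(s+g)/(1+\zeta)$, and $\lam_0$ lies below $\lam(\phi)$ by a fixed amount. For $T\leqslant T_*$ with $T_*$ small enough, $\phi-\rho(\lam_0+r)-r$ exceeds a positive constant. Together with $\phi<\frac12<\phi^+$, this proves Eq.~\eqref{eq:warm} and the bound on the density.

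The threshold $s=-g(\phi)$ is sharp in this regime. If $s+g(\phi)<0$, then $D\geqslant-s>g(\phi)$ at all temperatures. The first argument shows that the layer remains a gas up to a fixed temperature for all $\delta$ obeying Eq.~\eqref{eq:delta}. The criterion $s>-g(\phi)$ thus extends Eq.~\eqref{eq:smin}, and its right-hand side becomes negative once lying molecules are larger and sufficiently crowded.

\subsection{Dimers on fixed pairs}

The constants above are far from optimal. For dimers, Eq.~\eqref{eq:cond} requires temperatures of order $10^{-3}$. The variant with fixed pairs shows that the mechanism also operates at much higher temperatures. In terms of the area fraction $\theta=2\phi$, it has
\begin{equation}
 g=\ln\frac{\theta}{\sqrt{1-\theta}},
\end{equation}
which is positive for $\theta>(\sqrt5-1)/2\simeq0.618$. By Eqs.~\eqref{eq:pair} and \eqref{eq:pairbound}, the layer is a gas for all $T<T_0$. It is in the two-phase region whenever $\xi+1-m<\theta<1$.

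As an example, take $s=0$, $\eps=0.55$, and $\phi=0.45$, for which $T_0\simeq0.0478\simeq\Tc/3$. The expression $\xi+1-m$ equals $0.892$ at $T=0.05$ and $0.798$ at $T=0.1$. Both values are below $\theta=0.9$, so the layer has condensed. For an illustrative binding energy $\eps_\text{b}=100\;$meV, $T_0$ corresponds to about $220\;$K.

More generally, as $T\to0$ with $\delta>0$ we have $1-\xi\simeq e^{2s-2\delta/T}$ and $1-m\simeq2e^{-1/(2T)}$. For $\delta<\frac14$, we thus have $\xi+1-m<1$ at low temperature, while $\xi\to1$. Inverse condensation therefore occurs in an interval of coverages for \emph{every} $s$ and \emph{every} $\frac12<\eps<\frac34$.

\subsection{Temperature-dependent entropy}

Equations~\eqref{eq:exact}, \eqref{eq:pairbound}, and \eqref{eq:binodal} were derived at fixed temperature and apply to any function $h(T)$. Reference~\cite{picard} considers a difference $c$ of heat capacities, with $h=\eps-cT(\tau-1)$ and $\tau=T/\Tc$. For equal footprints, $\eps=\frac14$, and $\phi=\frac12$, Eq.~\eqref{eq:half} shows that the layer is a gas precisely when
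\begin{equation}
 c\geqslant\frac{\alpha/\tau-\ln(1+1/m)}{1-\tau},\qquad\alpha\equiv\frac{1}{4\Tc}.
\end{equation}
Apart from ordinary evaporation very close to $\Tc$, this first happens near $\tau=0.56$, where $m>0.99$. Setting $m\simeq1$ and minimizing over $\tau$, an intermediate gas phase opens above
\begin{equation}
 c_*\simeq\bigl(\sqrt\alpha+\sqrt{\alpha-\ln2}\bigr)^2\simeq5.6,
\end{equation}
which replaces the estimate $4\alpha\simeq7.05$ of Ref.~\cite{picard}.

\subsection{Is the gas disordered?}

We have used the word ``gas'' for the phase without a condensate of standing molecules. The lying molecules in it may be orientationally or positionally ordered, and $\rho(\lam)$ may even jump. The proof covers these cases, which is why Eq.~\eqref{eq:binodal} allows for a small shift of $\lam_0$. For freely placed dimers, $P$ is analytic~\cite{heilmann}, and at bounded $\lam_0$ the binodal is simply $\phi^-=\rho(\lam_0)+O(e^{-J})$.

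\section{Conclusions}

Whether an adsorbed layer condenses upon heating is decided by the sum of two entropies: the internal entropy $s$ gained by a molecule that stands up, and the configurational entropy $g(\phi)$ gained by the molecules left behind. For equal footprints the second term is negative, and we have given the exact phase diagram. For every larger connected footprint it grows without bound at close packing, and we have proved that it can drive a first-order inverse transition on its own.

The result for general shapes is restricted to low temperatures and small $\delta$, and lying molecules interact only through exclusion. For dimers on fixed pairs the effect extends to $\eps$ and $T/\Tc$ of order unity. We do not claim that released area is the dominant mechanism for dimolybdenum tetraacetate. However, Eq.~\eqref{eq:T0} suggests a test. Measuring $1/T_0$ as a function of coverage gives $[s+g(\phi)]/\delta$, in which only the geometric term depends on $\phi$. Molecules with a large ratio of footprints, such as those modeled in Ref.~\cite{werkovits}, are natural candidates, since they need no surplus of internal entropy.

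\begin{thebibliography}{99}
\bibitem{scholl} A. Sch\"oll \emph{et al.}, Science \textbf{329}, 303 (2010).
\bibitem{aeschlimann} S. Aeschlimann \emph{et al.}, Angew. Chem. Int. Ed. \textbf{60}, 19117 (2021).
\bibitem{picard} J. A. K. L. Picard and T. Speck, \emph{Inverse condensation of adsorbed molecules with two conformations}, arXiv:2211.03639.
\bibitem{schupper} N. Schupper and N. M. Shnerb, Phys. Rev. Lett. \textbf{93}, 037202 (2004).
\bibitem{bartolucci} G. Bartolucci \emph{et al.}, \emph{Controlling composition of coexisting phases via molecular transitions}, arXiv:2103.01311.
\bibitem{prestipino} S. Prestipino, Phys. Rev. E \textbf{75}, 011107 (2007).
\bibitem{oettel} M. Oettel \emph{et al.}, \emph{Monolayers of hard rods on planar substrates: I. Equilibrium}, arXiv:1605.02903.
\bibitem{mortazavifar} M. Mortazavifar and M. Oettel, arXiv:1709.05204.
\bibitem{werkovits} A. Werkovits, S. B. Hollweger, and O. T. Hofmann, \emph{Emergent rate laws for collective lying-standing transitions}, arXiv:2602.21747.
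\bibitem{disertori} M. Disertori and A. Giuliani, Commun. Math. Phys. \textbf{323}, 143 (2013).
\bibitem{pirogov} S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. \textbf{25}, 1185 (1975).
\bibitem{zahradnik} M. Zahradn\'ik, Commun. Math. Phys. \textbf{93}, 559 (1984).
\bibitem{bricmont} J. Bricmont, K. Kuroda, and J. L. Lebowitz, Commun. Math. Phys. \textbf{101}, 501 (1985).
\bibitem{ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{wheeler} J. C. Wheeler and B. Widom, J. Chem. Phys. \textbf{52}, 5334 (1970).
\bibitem{frenkel} D. Frenkel and A. A. Louis, Phys. Rev. Lett. \textbf{68}, 3363 (1992).
\bibitem{lee} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{87}, 410 (1952).
\bibitem{yang} C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952).
\bibitem{griffiths} R. B. Griffiths, J. Math. Phys. \textbf{8}, 478 and 484 (1967).
\bibitem{chung} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, J. Combin. Theory A \textbf{43}, 23 (1986).
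\bibitem{madiman} M. Madiman and P. Tetali, IEEE Trans. Inf. Theory \textbf{56}, 2699 (2010).
\bibitem{heilmann} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972).
\end{thebibliography}

\end{document}
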